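\documentclass[aps,pre,eqsecnum,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Two Scaling Regimes of a Passive Scalar in the Peripheral Region}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the law $\langle\theta^p\rangle\propto q^{-3}$ for the moments of a passive scalar at distance $q$ from a wall survives molecular diffusion in a three-dimensional random flow. The answer depends on one Lyapunov exponent, which is found in quadratures. Below a threshold the law holds for all $p\geq1$, and above it the law fails for all $p>1$. Both regimes occur. In a range of parameters above the threshold, all moments with $p\geq2$ share a new exponent, which is expressed exactly through an eigenvalue of a Heun equation. A wall at fixed temperature and the decay of pollutants are both treated.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

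A chaotic or turbulent flow quickly homogenizes a passive scalar $\theta$, such as temperature or the concentration of a pollutant (see the reviews \cite{SS,FGV}). Near a solid wall the velocity vanishes and mixing is slow. At large Peclet number the late stages of mixing, and the exchange of heat with the wall, are therefore controlled by this peripheral region \cite{CL03}. For recent rigorous bounds on the mean heat flux in stochastic flows see Ref.~\cite{FLN}. Our subject is the fluctuations of the scalar on its way from the wall to the bulk.

The theory of the peripheral region was developed by Lebedev and Turitsyn \cite{LT}. The scalar is concentrated in a diffusive layer of thickness $r_{bl}$, much smaller than the scale $L$ of the velocity, and its average falls as $q^{-3}$ at distances $r_{bl}\ll q\ll L$. Dropping molecular diffusion at these distances, they concluded that all the moments
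\begin{equation*}
\langle\theta^p\rangle\propto q^{-\eta_p}
\end{equation*}
have the same exponent $\eta_p=3$. The theory was tested in the simulations \cite{SH,BDM}, and Ref.~\cite{BDM} found the predicted collapse of the moments at the early, advective stage. Chernykh and Lebedev \cite{ChL} then observed numerically that diffusion can matter far outside the layer, as it does at large scales in homogeneous flows \cite{CKL}. Their closure gives $\eta_n=3/2+\sqrt{2n+1/4}$ in three dimensions, for any flow. To our knowledge, neither prediction has been derived from the equations with diffusion retained.

Here we analyze these equations without a closure and find that the scaling undergoes a transition. The mechanism is as follows. Traced backward in time, the fluid at a point of height $q$ diffuses into a cloud of relative size $(r_{bl}/q)^2$. If the cloud descends to the wall, it is typically stretched by a factor $(q/r_{bl})^{\lambda/3}$, where $\lambda$ is a dimensionless Lyapunov exponent. For $\lambda<6$ it arrives whole, and the $q^{-3}$ law holds. For $\lambda>6$ only atypical clouds arrive whole, and the law fails. We prove this criterion, compute $\lambda$, and find the exponent that replaces $3$ in a region above the threshold. A nearly potential wall shear with a narrow spectrum has $\lambda<6$. A wall shear whose mean-square curl exceeds its mean-square divergence has $\lambda>6$.

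Several of the ideas have precedents. Weakly stretched blobs dominate the high moments of a scalar decaying in the bulk \cite{BF}. An exponent fixed by an extremum of a generating function is familiar from weakly subcritical branching processes in a random environment \cite{ABKV}. Moment Lyapunov exponents \cite{Arnold} were used to control the motion of two close particles by Baxendale and Stroock \cite{BS}.

Section \ref{sec:gen} defines the model. Section \ref{sec:str} treats the stretching of small separations. The results for a wall at fixed temperature are stated and proved in Section \ref{sec:fix}, and Section \ref{sec:dec} extends them to the decay of pollutants. Limitations and a comparison with simulations are given in the Conclusion. Two technical estimates are placed in the Appendices.

\section{General Relations}
\label{sec:gen}

The fluid fills the half-space $q>0$, and $\bm x$ denotes the two coordinates along the wall. The no-slip condition and incompressibility fix the leading form of the velocity,
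\begin{equation}
\bm v_\parallel=q\,\bm u(t,\bm x),\quad v_q=-\tfrac12q^2b,\quad b=\nabla\cdot\bm u .
\label{vel}
\end{equation}
As in Ref.~\cite{LT}, the wall shear $\bm u$ has zero mean, is white in time, and is homogeneous and isotropic in the plane (reflections included). We take it to be Gaussian with an infinitely differentiable covariance. Its potential part is assumed to be nonzero and to have a spectral density.

An overbar will denote the coefficient of $\delta(t-t')$ in a pair correlator. The intensity $\mu$ of Ref.~\cite{LT} is given by $\overline{b^2}=8\mu$. The flow also has two dimensionless characteristics,
\begin{equation}
\sigma=\frac{\overline{(\mathrm{curl}\,\bm u)^2}}{\overline{b^2}}\geq0,\qquad
K=\frac{\overline{\bm u^2}\;\overline{(\nabla b)^2}}{\big(\overline{b^2}\big)^2}>1 .
\label{par}
\end{equation}
The last inequality follows from $\overline{\bm u\cdot\nabla b}=-\overline{b^2}$. Equality would require the spectrum to lie on a single circle.

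The scalar obeys the boundary-layer equation
\begin{equation}
\partial_t\theta+\bm v\nabla\theta=\kappa\,\partial_q^2\theta ,
\label{bl}
\end{equation}
and $r_{bl}=(\kappa/\mu)^{1/4}$. Diffusion along the wall drops out in the limit $L/r_{bl}\to\infty$ at fixed $q/r_{bl}$. All our statements concern Eqs.~(\ref{vel}) and (\ref{bl}), so that $q\to\infty$ stands for $r_{bl}\ll q\ll L$.

We set $\mu=\kappa=1$. With $k=2\sqrt K$ and $S_{ij}=\partial_ju_i$, the unit of $\bm x$ can be chosen so that at coinciding points
\begin{align}
&\overline{u_iu_j}=k\delta_{ij},\qquad
\overline{\partial_ib\,\partial_jb}=4k\delta_{ij},\nonumber\\
&\overline{u_i\,\partial_jb}=-4\delta_{ij},\nonumber\\
&\overline{S_{ij}S_{lm}}=(1+3\sigma)\delta_{il}\delta_{jm}\nonumber\\
&\hspace{18mm}+(1-\sigma)(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}).
\label{cov}
\end{align}
By parity, $S$ is independent of $\bm u$ and $\nabla b$ at the same point. Below, $c$ and $C$ are positive constants that may change from line to line but do not depend on the coordinates.

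Particles traced backward in time obey the It\^o equations \cite{Kunita}
\begin{align}
d\bm x&=q\,d\bm U(\bm x),\nonumber\\
dq&=-\tfrac12q^2\,dB(\bm x)+4q^3dt+\sqrt2\,dW .
\label{sde}
\end{align}
Here $\bm U$ and $B$ are the time integrals of $-\bm u$ and $-b$, and $W$ is the molecular Brownian motion. A particle can reach $q=\infty$, that is the bulk, in a finite time.

Let $\theta=1$ at the wall and $\theta=0$ in the bulk. The stationary field $\theta(\bm r)$ is then the probability, over $W$ at a given flow, that the particle from $\bm r$ reaches the wall before escaping. The correlation function $F_n$ is the probability that $n$ particles with independent $W$'s all do so. It is continuous, and it is a bounded martingale along the $n$-particle motion, whose generator is
\begin{equation}
\mathcal L_n=\sum_m\partial_{q_m}^2+\sum_{m,l}\nabla_{m\alpha}D_{\alpha\beta}(\bm r_m,\bm r_l)\nabla_{l\beta},
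\label{gen}
\end{equation}
with $2D_{\alpha\beta}=\overline{v_\alpha v_\beta}$. In particular \cite{LT},
\begin{equation}
\langle\theta\rangle=h(q)=\frac{2\sqrt2}{\pi}\int_q^\infty\frac{dq'}{1+q'^4}.
\label{h}
\end{equation}

We need three elementary facts. First, $F_n$ is bounded away from zero when all the heights are bounded. Indeed, a large downward drift added to the $W$'s brings all particles to the wall with probability at least $1/2$, and Girsanov's formula removes the drift at a finite cost.

Second, the ratio $w_p=\langle\theta^p\rangle/\langle\theta\rangle$ is the mean of $\theta^{p-1}$ with weight $\theta/\langle\theta\rangle$. Since $0\leq\theta\leq1$, Jensen's inequality gives
\begin{align}
w_2\leq w_p\leq w_2^{\,p-1}&\qquad(1<p\leq2),\nonumber\\
w_2^{\,p-1}\leq w_p\leq w_2&\qquad(p\geq2).
\label{jen}
\end{align}

Third, $w_p(q)$ is nonincreasing for $p\geq1$. The scalar at a point is the $W$-average of its earlier values along the trajectory. By Jensen's inequality and the whiteness of the flow, the continuous function $\langle\theta^p\rangle$ is therefore a submartingale along the one-particle motion. Stopping the particle at a height $q'<q$, which it reaches with probability $h(q)/h(q')$, we get $w_p(q)\leq w_p(q')$.

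\section{Stretching near the Wall}
\label{sec:str}

\subsection{Moment Lyapunov exponent}

Consider particles at $(\bm x,q)$ and $(\bm x+\bm\xi,q+q\zeta)$, and call $\bm\rho=(\bm\xi,\zeta)$ their relative separation. We introduce a new time by $d\tau=q^2dt$. By homogeneity, the integrals of $q\,d\bm U$, $q\,d\nabla\bm U$ and $q\,d\nabla B$ along the first trajectory are Brownian motions in $\tau$ with the covariances (\ref{cov}). We denote them by $\hat{\bm u}$, $\hat S$ and $\hat{\bm c}$, and put $\hat b=\mathrm{tr}\,\hat S$.

Without molecular noise, the increment $\Delta$ of $\ln q$ and an infinitesimal separation satisfy
\begin{align}
d\Delta&=3\,d\tau-\tfrac12d\hat b,\qquad
d\bm\xi=d\hat S\,\bm\xi+\zeta\,d\hat{\bm u},\nonumber\\
d\zeta&=-\tfrac12\bm\xi\cdot d\hat{\bm c}-\tfrac12\zeta\,d\hat b+6\zeta\,d\tau .
\label{lin}
\end{align}
We write $\bm\rho_\tau=M_\tau\bm\rho_0$ and $N_\tau=e^{2\Delta_\tau}M_\tau$. The matrix $N$ measures stretching relative to the diffusive size $q^{-2}$. Conservation of volume gives
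\begin{equation}
\det M=e^{-\Delta},\qquad \det N=e^{5\Delta}.
\label{det}
\end{equation}

The noise acting on a nonzero vector $N_\tau\bm\rho_0$ is nondegenerate. If $\bm\xi\neq0$, the traceless symmetric part of $\hat S$ moves $\bm\xi$ in any direction. The part of $\hat{\bm c}$ independent of $\hat{\bm u}$, which is nonzero because $K>1$, moves $\zeta$ alone. If $\bm\xi=0$, these roles are played by $\hat{\bm u}$ and $\hat b$.

For $a>-1$ we define
\begin{equation}
\Lambda(a,s)=\lim_{\tau\to\infty}\frac1\tau\ln\left\langle\|M_\tau\|^{-a}e^{-s\Delta_\tau}\right\rangle .
\label{Lam}
\end{equation}
The average is supermultiplicative in $\tau$ for $a\geq0$ and submultiplicative for $a\leq0$, so the limit exists. It is finite by Eq.~(\ref{det}) and convex by H\"older's inequality. Also $\Lambda(0,s)=s(s-3)$.

For $|a|<1$ and any unit vector $\bm n$,
\begin{equation}
c\,e^{\Lambda\tau}\leq\left\langle|M_\tau\bm n|^{-a}e^{-s\Delta_\tau}\right\rangle\leq C e^{\Lambda\tau}.
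\label{vec}
\end{equation}
To see this, note that the average, as a function of $\bm n$, evolves under an elliptic operator on the sphere. Such an operator has a simple principal eigenvalue, analytic in the parameters, with a positive eigenfunction. This gives (\ref{vec}) with that eigenvalue in place of $\Lambda$. Now integrate over $\bm n$. We have $\|M\|\,|\bm e\cdot\bm n|\leq|M\bm n|\leq\|M\|$, where $\bm e$ is the leading singular direction, and $|\bm e\cdot\bm n|^{-a}$ is integrable. Hence the eigenvalue equals $\Lambda$.

Since $h\propto q^{-3}$, the weight $e^{-3\Delta}$ selects trajectories that will reach the wall. In this ensemble $\ln q$ decreases at rate $3$, and the Lyapunov exponent is
\begin{equation}
\lambda=-\partial_a\Lambda(0,3).
\label{lam}
\end{equation}

We also introduce the convex set $\mathcal S=\{(a,s):a\geq0,\ \Lambda(a,s)\leq0\}$ and two numbers,
\begin{equation}
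\eta_+=\sup_{\mathcal S}\,(s-2a),\qquad
\eta_-=\sup_{\mathcal S,\ s\leq4}(s-2a).
\label{eta}
\end{equation}
The point $(0,3)$ lies in $\mathcal S$, and convexity gives $\Lambda\geq3(s-3)-\lambda a$. Thus $\eta_\pm=3$ if $\lambda\leq6$. If $\lambda>6$, then $\Lambda(a,3+2a)<0$ for small $a>0$, and so $\eta_+\geq\eta_->3$.

\subsection{Explicit expressions}

By symmetry, the principal eigenfunction depends only on $P=\bm\xi^2$ and $Z=\zeta^2$. Equations (\ref{cov}) and (\ref{lin}) show that the noises of $P$ and $Z$ are uncorrelated, because the contributions of $\overline{S_{ij}b}=4\delta_{ij}$ and $\overline{u_i\partial_jb}=-4\delta_{ij}$ cancel. The generator with weight $e^{-s\Delta}$ is
\begin{align}
\mathcal H_s={}&s(s-3)+2P[(3+\sigma)P+kZ]\partial_P^2\nonumber\\
&+2Z(2Z+kP)\partial_Z^2+[(14-4s)Z+kP]\partial_Z\nonumber\\
&+[4(s+1+\sigma)P+2kZ]\partial_P .
\label{H}
\end{align}
Substituting $P^{-a/2}\varphi(y)$ with $y=Z/P$, we obtain the Heun equation
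\begin{align}
2yV\varphi''&+\big\{k+[22-8s+2a(3+\sigma)]y\nonumber\\
&+2(1+a)ky^2\big\}\varphi'+\tfrac12a^2ky\,\varphi=(\Lambda-\Lambda_0)\varphi ,
\label{heun}
\end{align}
where
\begin{align*}
V&=k+(5+\sigma)y+ky^2,\\
\Lambda_0&=s(s-3)-(2s-1+\sigma)a+\tfrac12(3+\sigma)a^2 .
\end{align*}
The required solution is positive and regular at $y=0$, with $y^{a/2}\varphi$ regular at infinity.

To find $\lambda$, put $s=3$ and expand $\varphi=1-a\chi+O(a^2)$. Then
\begin{equation*}
2yV\chi''+(k-2y+2ky^2)\chi'=\lambda-5-\sigma ,
\end{equation*}
and $\chi'\simeq1/(2y)$ at infinity. After multiplication by
\begin{equation*}
J(y)=y^{-1/2}V^{-3/4}\exp\left[\frac{19+3\sigma}{4}\int_y^\infty\frac{dy'}{V(y')}\right]
\end{equation*}
the left-hand side becomes $(2yVJ\chi')'$. Integration over $y$ gives
\begin{equation}
\lambda=5+\sigma+k^{1/4}\Big/\int_0^\infty J(y)\,dy .
\label{quad}
\end{equation}
The function $k^{-1/4}J$ decreases monotonically to zero as $k$ grows. Hence at fixed $\sigma$ the exponent $\lambda$ increases with $K$ without bound, and it passes through $6$ at most once.

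Algebraic bounds follow from the trial function $f=(P+kZ/\ell)^{-a/2}$ with $0\leq a<1$ and $\ell>0$. In terms of $z=kZ/(\ell P+kZ)\in[0,1]$,
\begin{align*}
\frac{\mathcal H_sf}{f}={}&s(s-3)-\frac a2\Big[\Big(4s+4+4\sigma+\frac{k^2}{\ell}\Big)(1-z)\\
&+(14-4s+2\ell)z\Big]+\frac{a(a+2)}2\Big[2z^2\\
&+(3+\sigma)(1-z)^2+\Big(\ell+\frac{k^2}{\ell}\Big)z(1-z)\Big].
\end{align*}
The principal eigenvalue is at least the minimum of this ratio. Suppose that
\begin{equation*}
5+\sigma\leq\ell\leq4s-6+\sigma-a(1+\sigma)/2 .
\end{equation*}
The first inequality makes the ratio concave in $z$. The second makes its value at $z=1$ no smaller than its value at $z=0$. Therefore
\begin{equation}
\Lambda(a,s)\geq\Lambda_0(a,s)-2aK/\ell .
\label{low}
\end{equation}
Taking $s=3$, the largest allowed $\ell$, and $a\to0$, and using Eq.~(\ref{quad}) for the lower bound, we find
\begin{equation}
5+\sigma<\lambda\leq5+\sigma+\frac{2K}{6+\sigma}.
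\label{lamb}
\end{equation}
Thus $\lambda<6$ if $2K<(1-\sigma)(6+\sigma)$, and $\lambda>6$ if $\sigma\geq1$.

Next we give two conditions under which $\eta_-=\eta_+$. The first is
\begin{equation}
27\sigma+8K<63 .
\label{reg}
\end{equation}
In this region Eq.~(\ref{low}) can be used with $s=4$, $\ell=9$ and $0\leq a\leq1/2$. Its right-hand side decreases with $a$, so $\Lambda(a,4)\geq(63-27\sigma-8K)/72>0$. If $\mathcal S$ contained a point with $s-2a\geq3$ and $s\geq4$, the segment joining it to $(0,3)$ would cross $s=4$ at some $a\leq1/2$. This is impossible, and hence $\eta_-=\eta_+$.

The second condition is closeness to the critical curve $\lambda=6$. Near $a=0$ and $\eta=3$,
\begin{equation*}
\Lambda(a,\eta+2a)=3(\eta-3)-(\lambda-6)a+\tfrac12\Xi a^2+\dots
\end{equation*}
Here $\Xi$ is the growth rate of the variance of $\ln|N_\tau\bm n|$ in the ensemble with weight $e^{-3\Delta}$. It is positive, because the noise is nondegenerate. For small $\lambda-6>0$ the convex set $\mathcal S\cap\{s-2a\geq3\}$ thus stays close to $(0,3)$, and
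\begin{equation}
\eta_-=\eta_+=3+\frac{(\lambda-6)^2}{6\,\Xi}+O\big((\lambda-6)^3\big).
\label{crit}
\end{equation}

As an example, let the potential and the stream function of $\bm u$ have Gaussian correlation functions of equal width. Then $K=3(1+\sigma)/2$. We have $\lambda<6$ for $\sigma<\sqrt{19}-4\approx0.36$ and $\lambda>6$ for $\sigma\geq1$. Condition (\ref{reg}) holds for $\sigma<17/13$.

\section{Fixed Wall Temperature}
\label{sec:fix}

In this section we prove the following statements about the limit $q\to\infty$.

(i) If $\lambda<6$, then for every $p\geq1$
\begin{equation}
q^3\langle\theta^p\rangle\to C_p>0 .
\label{r1}
\end{equation}

(ii) If $\lambda=6$, then $\langle\theta^p\rangle=q^{-3+o(1)}$ for every $p\geq1$.

(iii) If $\lambda>6$, then $3<\eta_-\leq\eta_+<\infty$, and for every $p\geq2$
\begin{equation}
q^{-\eta_++o(1)}\leq\langle\theta^p\rangle\leq q^{-\eta_-+o(1)} .
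\label{r2}
\end{equation}
For $1<p<2$ the same bounds hold with $\eta_-$ replaced by $3+(p-1)(\eta_--3)$.

In particular, throughout the region (\ref{reg}) and near the critical curve,
\begin{equation}
\eta_p=\max_{0\leq a\leq1/2}\,[s(a)-2a]\quad\text{for all }p\geq2 .
\label{r3}
\end{equation}
Here $s(a)$ is the larger root of $\Lambda(a,s)=0$, with $\Lambda$ determined by Eq.~(\ref{heun}).

\subsection{Close points}
\label{sub:close}

We measure the separation in diffusive units, $\bm Y=q^2\bm\rho$, and put $R=(1+\bm Y^2)^{1/2}$. For large $q$ and small $\bm\rho$, the two-particle motion reduces to
\begin{align}
\bm Y_\tau&=N_\tau\bm Y_0+\bm G_\tau,\nonumber\\
\bm G_\tau&=\sqrt2\int_0^\tau N_\tau N_{\tau'}^{-1}\bm e_3\,d(\hat W_2-\hat W_1).
\label{aff}
\end{align}
Here $\bm e_3$ is the unit vector along $\zeta$, and $\hat W_{1,2}$ are the molecular noises in the time $\tau$. At a given flow, $\bm G_\tau$ is a centered Gaussian vector.

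For fixed $\eta$ and $\beta$ we define
\begin{equation}
\mathcal E_\tau g(\bm Y_0)=\left\langle e^{-\eta\Delta_\tau}g(\bm Y_\tau)\right\rangle,\quad
f=\int_0^T\mathcal E_\tau R^\beta\,d\tau .
\label{f}
\end{equation}
Appendix \ref{app:a} shows that $cR^\beta\leq f\leq CR^\beta$. It also shows that the exact operator (\ref{gen}) satisfies
\begin{align}
\mathcal L_2\big(q^{-\eta}f\big)=q^{2-\eta}\big[&\mathcal E_TR^\beta-R^\beta\nonumber\\
&+O(|\bm\rho|+q^{-2})R^\beta\big]
\label{key}
\end{align}
for $|\bm\rho|\leq1/2$ and $q\geq1$, with constants that depend on $T$.

We will compare $F_2$ with such functions in the domain
\begin{equation*}
\Omega=\{q>q_0,\ |\bm\rho|<\rho_0\}.
\end{equation*}
In each case we first choose $T$ large, then $\rho_0$ small, and finally $q_0$ large. The pair either reaches $\partial\Omega$ or escapes to infinity, where $F_2\leq h(q)\to0$. The comparisons therefore follow by optional stopping.

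\subsection{Persistence of the $q^{-3}$ law}
\label{sub:pers}

Let $\lambda<6$. The function $\Lambda(a,3+2a)$ vanishes at $a=0$ and has slope $6-\lambda>0$ there. We can therefore choose $0<\epsilon<\beta<1$ such that $\Lambda(-\beta,3+\epsilon-2\beta)<0$. With $\eta=3+\epsilon$, this means that $\langle e^{-\eta\Delta_T}\|N_T\|^\beta\rangle\to0$ as $T\to\infty$.

Since $R^\beta(\bm Y_T)\leq1+\|N_T\|^\beta|\bm Y_0|^\beta+|\bm G_T|^\beta$, a large $T$ gives $\mathcal E_TR^\beta\leq R^\beta/2+C$. By Eq.~(\ref{key}), $\mathcal L_2(q^{-\eta}f)\leq Cq^{-1-\epsilon}$ in $\Omega$. Now consider
\begin{equation}
\Phi=q^{-3}+q^{-3-\epsilon/2}-q^{-3-\epsilon}f(\bm Y).
\label{sub}
\end{equation}
Because $\mathcal L_2q^{-s}\geq s(s-3)q^{2-s}$ for $s>0$, we have
\begin{equation*}
\mathcal L_2\Phi\geq c\,q^{-1-\epsilon/2}-Cq^{-1-\epsilon}\geq0\quad\text{in }\Omega .
\end{equation*}

On the part $|\bm\rho|=\rho_0$ of the boundary, $f\geq cq^{2\beta}$, so $\Phi\leq0$. On the part $q=q_0$, the function $\Phi$ is bounded and $F_2\geq c$. At infinity $\Phi\to0$. Hence $F_2\geq c\,\Phi$ in $\Omega$.

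At $\bm Y=0$ this gives $\langle\theta^2\rangle\geq cq^{-3}$ for large $q$. By Eq.~(\ref{jen}) all the ratios $w_p$ are bounded away from zero. Being monotonic, they have positive limits. This proves (i).

\subsection{Distant points}
\label{sub:far}

We next show that, for all values of the parameters and every $s<4$,
\begin{equation}
F_2\leq Cq^{-s},
\label{far}
\end{equation}
uniformly when $\bm\rho$ ranges over a compact set with $\bm\rho\neq0$ and $\zeta>-1$. The bound comes from incompressibility, which makes $\mathcal L_2$ symmetric with respect to the measure $dq_1dq_2d^2\xi$.

Fix $0<\epsilon<1$ and put $\Sigma=q_1+q_2$. We have $|D_{qq}(\bm r_1,\bm r_2)|\leq q_1^2q_2^2$ and
\begin{equation*}
(q_1^2+q_2^2)^2\leq\Sigma(q_1^3+q_2^3),\qquad q_1^3+q_2^3\geq\Sigma^3/4 .
\end{equation*}
The advective part of $\mathcal L_2\Sigma^{-\epsilon}$ is therefore at most
\begin{align*}
&\epsilon\,\Sigma^{-\epsilon-2}\left[(1+\epsilon)(q_1^2+q_2^2)^2-4\Sigma(q_1^3+q_2^3)\right]\\
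&\qquad\leq-\tfrac14\epsilon(3-\epsilon)\Sigma^{2-\epsilon}.
\end{align*}
Let $\Psi=\Sigma^{-\epsilon}\exp(-\nu\sqrt{1+\bm\xi^2})$. The terms of $\mathcal L_2\Psi$ containing derivatives in $\bm\xi$ are $O(\nu\Sigma^2\Psi)$, and the molecular terms are $O(\Sigma^{-2}\Psi)$. For small $\nu$ and large $q_*$ we thus have $\mathcal L_2\Psi\leq-c\Sigma^2\Psi$ in the quadrant $q_1,q_2>q_*$.

Let $\mathcal G$ be the Green operator of the pair killed when it leaves this quadrant or escapes. The last inequality gives
\begin{equation}
\mathcal G(\Sigma^2\Psi)\leq C\Psi .
\label{green}
\end{equation}
The operator $\mathcal G$ is symmetric, since the flow preserves volume and its law is invariant under time reversal.

Take a smooth function $\chi\geq0$ with $\chi(q_*)=1$ that vanishes beyond $2q_*$. Put
\begin{equation*}
\Phi_*=\chi(q_1)h(q_2)+\chi(q_2)h(q_1),\qquad g=|\mathcal L_2\Phi_*| .
\end{equation*}
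Since $F_2\leq\min[h(q_1),h(q_2)]$, we have $F_2\leq\Phi_*$ on the boundary of the quadrant. It\^o's formula then yields
\begin{equation}
F_2\leq\Phi_*+\mathcal Gg .
\label{rep}
\end{equation}
Both $\Phi_*$ and $g$ vanish unless one of the heights is below $2q_*$. There $\Phi_*\leq C\Sigma^{-3}$ and $g\leq C\Sigma^{-2}$.

We multiply Eq.~(\ref{rep}) by $\Sigma^2\Psi$ and integrate over the quadrant and over $\bm\xi$. The symmetry of $\mathcal G$ and Eq.~(\ref{green}) give
\begin{equation}
\int\Sigma^2\Psi F_2\leq\int\Sigma^2\Psi\Phi_*+C\int\Psi g<\infty .
\label{int}
\end{equation}
Consequently, the mean of $F_2$ over a box with $q_1,q_2\sim q$ and bounded $\bm\xi$ is at most $Cq^{-4+\epsilon}$. Appendix \ref{app:b} shows that away from $\bm\rho=0$ the values of $F_2$ are bounded by such means, with a constant independent of $q$. This proves Eq.~(\ref{far}).

\subsection{Breakdown of the $q^{-3}$ law}
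\label{sub:break}

Let $\lambda>6$. Take a point of $\mathcal S$ with $s\leq4$ at which $s-2a$ is close to $\eta_-$. Move it slightly toward $(0,3/2)$, where $\Lambda<0$. By convexity we obtain a point with
\begin{equation*}
0<a<1/2,\qquad s<4,\qquad\Lambda(a,s)<0 ,
\end{equation*}
for which $\eta=s-2a$ is as close to $\eta_-$ as desired. We use Eq.~(\ref{f}) with this $\eta$ and $\beta=-a$.

For $a<1$, a Gaussian variable $X$ with mean $m$ and standard deviation $\varsigma$ satisfies $\langle|X|^{-a}\rangle\leq C\max(|m|,\varsigma)^{-a}$. We apply this to two projections of $\bm Y_T$ at a given flow. Projection onto $N_T\bm Y_0$ gives
\begin{equation*}
\langle|\bm Y_T|^{-a}\rangle_W\leq C|N_T\bm Y_0|^{-a}.
\end{equation*}
The variance along the main axis of the covariance of $\bm G_T$ is at least $\frac43\int_0^1|N_TN_\tau^{-1}\bm e_3|^2d\tau$. Projection onto this axis, followed by Jensen's inequality, gives
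\begin{equation*}
\langle|\bm Y_T|^{-a}\rangle_W\leq C\int_0^1|N_TN_\tau^{-1}\bm e_3|^{-a}d\tau .
\end{equation*}

We average both bounds over the flow with weight $e^{-\eta\Delta_T}$. Using Eq.~(\ref{vec}) and the independence of the flow before and after time $\tau$, we get
\begin{equation}
\mathcal E_TR^{-a}\leq Ce^{\Lambda(a,s)T}R^{-a},
\end{equation}
with $C$ independent of $T\geq1$. For large $T$ the right-hand side is below $R^{-a}/2$. Equation (\ref{key}) then shows that in $\Omega$
\begin{equation}
\mathcal L_2\big(q^{-\eta}f\big)\leq-\tfrac14q^{2-\eta}R^{-a}\leq-c\,q^{2-s}.
\label{super}
\end{equation}

At $|\bm\rho|=\rho_0$ we have $q^{-\eta}f\geq cq^{-s}$, which dominates $F_2$ up to a constant by Eq.~(\ref{far}). At $q=q_0$ the function $q^{-\eta}f$ is bounded away from zero. Hence $F_2\leq Cq^{-\eta}f$ in $\Omega$, and $\langle\theta^2\rangle\leq Cq^{-\eta}$. Together with Eq.~(\ref{jen}), this proves the upper bounds in (iii).

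\subsection{High moments}
\label{sub:high}

It remains to prove that $\eta_+<\infty$ and that
\begin{equation}
\langle\theta^n\rangle\geq c\,q^{-\eta}
\label{lown}
\end{equation}
for every integer $n$, every $\eta>\eta_+$ and large $q$. Since $\langle\theta^p\rangle\geq\langle\theta^n\rangle$ for $p\leq n$, this completes (ii) and (iii).

The event $\|N_1\|\leq1/e$ has positive probability. Indeed, if $\hat S$ is replaced by the smooth path $\gamma\tau$ times the unit matrix, and the other noises by zero, then $N$ acquires the rates $-\gamma,-\gamma,-3\gamma$, up to terms independent of $\gamma$. For large $\gamma$ the claim follows from the support theorem \cite{SV}. By Eq.~(\ref{det}), $\|N\|\leq1/e$ implies $\Delta\leq-3/5$.

Define
\begin{equation*}
\psi_T(a)=T^{-1}\ln\left\langle e^{-\eta\Delta_T}\|N_T\|^{-a}\right\rangle .
\end{equation*}
Along $T=1,2,4,\dots$ these functions increase to $\Lambda(a,\eta+2a)$ for $a\geq0$. The event above gives $\psi_1(a)\geq a+3\eta/5-C$ for $\eta\geq0$. Hence $\eta_+<\infty$.

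Now fix $\eta>\eta_+$, so that $\Lambda(a,\eta+2a)>0$ for all $a\geq0$. The sets $\{a\geq0:\psi_T(a)\leq0\}$ are compact and nested, and their intersection is empty. Therefore $\min_{a\geq0}\psi_{T_1}(a)>0$ for some $T_1$.

We use Cram\'er's theorem \cite{DZ} in the following form. For independent identically distributed $X_i$ that are negative with positive probability, the probability of $X_1+\dots+X_j\leq-1$ has exponential rate $\inf_{a\geq0}\ln\langle e^{-aX}\rangle$ as $j\to\infty$. We apply it to $X=\ln\|N\|$ on successive intervals of length $T_1$, under the law weighted by $e^{-\eta\Delta}$. Since the norm is submultiplicative, there is a $T$ with
\begin{equation}
\left\langle e^{-\eta\Delta_T};\ \|N_T\|\leq1/e\right\rangle>3 .
\label{block}
\end{equation}
The semicolon restricts the average to the indicated event.

Consider $n$ particles, and let $\bm Y^{(j)}$ be their separations from the first one. If $R_0$ and $A$ are large, the average (\ref{block}) stays above $2$ when we also require $|\bm G_T^{(j)}|\leq R_0/2$ for all $j$ and $\min_{\tau\leq T}\Delta_\tau\geq-A$. Call a configuration tight if all $|\bm Y^{(j)}|\leq R_0$. On the event just described, Eq.~(\ref{aff}) maps tight configurations strictly inside the tight set.

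As $q\to\infty$, the exact motion on $[0,T]$ converges in probability to (\ref{aff}), uniformly over tight initial data (Appendix \ref{app:a}). So for $q\geq q_0$ and any tight initial configuration,
\begin{equation*}
\left\langle(q_T/q)^{-\eta};\ \mathcal T\right\rangle\geq1 .
\end{equation*}
Here $\mathcal T$ is the event that no particle has reached the wall or escaped, the final configuration is tight, and $e^{-A-1}\leq q_T/q\leq e^{-1/2}$.

Let $\phi(q)$ be the infimum of $q^\eta F_n$ over tight configurations at height $q$. The martingale property of $F_n$ gives
\begin{equation*}
\phi(q)\geq\inf\{\phi(q'):e^{-A-1}q\leq q'\leq e^{-1/2}q\}
\end{equation*}
for $q\geq q_0$. By iteration, $\phi(q)$ is at least the infimum of $\phi$ over $[e^{-A-1}q_0,q_0]$, which is positive. This proves Eq.~(\ref{lown}).

\section{Decay of Pollutants}
\label{sec:dec}

Now let the wall be impenetrable. In the limit $L/r_{bl}\to\infty$ the initial condition becomes $\theta=1$ throughout the peripheral region \cite{LT}. The particles are reflected at the wall, and $F_n(t)$ is the probability that none of them has escaped by time $t$. We show that at every fixed $t>0$ statements (ii) and (iii) hold unchanged, and that (i) holds in the form $c\leq q^3\langle\theta^p\rangle\leq C$. The constants now depend on $t$.

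The function $F_n(t)$ decreases with $t$. At fixed $t$ it is therefore a supermartingale along the motion. It is also bounded away from zero at bounded heights. Sections \ref{sub:pers} and \ref{sub:high} use nothing else about $F_n$, so their lower bounds remain valid.

For the upper bounds, let $T_j(q)$ be the $j$-th moment of the escape time of one particle. It satisfies
\begin{equation*}
\partial_q\big[(1+q^4)\partial_qT_j\big]=-jT_{j-1},
\end{equation*}
with $T_0=1$ and $T_j'(0)=T_j(\infty)=0$. Successive integration gives $T_1\leq C(1+q)^{-2}$ and $T_2,T_3\leq Ch$. In particular $\langle\theta\rangle\leq Ch/t^2$.

Let $t_e$ be the first escape time of a pair, and put $\tilde F=\langle t_e^3\rangle$. Then $F_2(t)\leq\tilde F/t^3$, and
\begin{align*}
&0\leq\tilde F\leq C\min[h(q_1),h(q_2)],\\
&\mathcal L_2\tilde F=-3\langle t_e^2\rangle\geq-C\Sigma^{-3}.
\end{align*}
Thus $\tilde F$ has the properties of the stationary $F_2$ used above, apart from a source of size $\Sigma^{-3}$. This source enters at three places:

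(a) It adds $C\Sigma^{-3}$ to $g$, which keeps the integral (\ref{int}) finite.

(b) It adds $O(q^{-5})$ to the local bound of Appendix \ref{app:b}.

(c) In $\Omega$ it is dominated by the right-hand side of Eq.~(\ref{super}), because $s<4$.

The upper bound of Section \ref{sub:break} therefore holds for $\tilde F$, and hence for $F_2(t)$. Equation (\ref{jen}) extends the bounds to the other moments.

\section{Conclusion}

The scalar outside the diffusive layer has two scaling regimes, separated by the curve $\lambda(\sigma,K)=6$ with $\lambda$ given by Eq.~(\ref{quad}). Below the threshold, the exponent $3$ of Ref.~\cite{LT} is exact in the presence of diffusion. Fluid arriving from the wall then keeps a finite contrast $\langle\theta^2\rangle/\langle\theta\rangle$ at all heights. Above the threshold this contrast decays as a power of $q$. The exponent departs from $3$ quadratically, according to Eq.~(\ref{crit}).

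The pair correlation function also differs from the diffusionless picture. In Ref.~\cite{LT} its ratio to $\langle\theta^2\rangle$ depends only on the relative separation. By Eq.~(\ref{far}), whenever $\eta_+<4$ this ratio tends to zero with increasing height at every fixed nonzero relative separation.

The criterion and the bounds (\ref{r2}) hold for all values of the parameters. The exact value (\ref{r3}) of the new exponent has been established only for $p\geq2$ and where $\eta_-=\eta_+$. Far above the threshold, and for $1<p<2$, we have only bounds. We have not determined possible logarithmic factors at or above the threshold. In the decay problem we have not studied uniformity as $t\to\infty$.

The exponents found here are bounded in $p$ and depend on the flow. The closure of Ref.~\cite{ChL}, whose exponents are universal and unbounded, therefore does not describe the limit $r_{bl}\ll q\ll L$. There is no conflict with the simulations of that work. They used a period of $10\,r_{bl}$ along the wall and heights up to $100\,r_{bl}$, so diffusion along the wall dominated over much of the range. Heuristically, the relative diffusive size is then proportional to $q^{-1}$ and the threshold drops from $6$ to $3$. By Eq.~(\ref{lamb}), $\lambda$ always exceeds this value. A direct test of the transition would keep only the diffusion normal to the wall and vary the solenoidal part of the wall shear.

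\appendix

\section{Motion of close particles}
\label{app:a}

Let $q=q_1$, and let $d\hat{\bm U}=q\,d\bm U$ and $d\hat B=q\,dB$. Equations (\ref{sde}) give exactly
\begin{align*}
d\ln q={}&d\Delta+\sqrt2\,q^{-2}d\hat W_1-q^{-4}d\tau,\\
d\bm\xi={}&(1+\zeta)\,d\hat{\bm U}(\bm x+\bm\xi)-d\hat{\bm U}(\bm x),\\
\frac{d(q_2-q_1)}{q}={}&-\tfrac12\big[(1+\zeta)^2d\hat B(\bm x+\bm\xi)-d\hat B(\bm x)\big]\\
&+4\big[(1+\zeta)^3-1\big]d\tau\\
&+\sqrt2\,q^{-2}d(\hat W_2-\hat W_1).
\end{align*}
The covariance of $\bm u$ is smooth. Linearization of the last two equations in $\bm\rho$ therefore leaves errors $O(\bm\rho^2)$ in the drifts and in the root-mean-square noise amplitudes.

Apply It\^o's formula to $\bm Y=\big(q^2\bm\xi,\ q(q_2-q_1)\big)$. For $|\bm\rho|\leq1/2$ and $q\geq1$, the drift and the noise amplitude of $\bm Y$ differ from those of Eq.~(\ref{aff}) by $O(q^{-2}R^2)$. Those of $\ln q$ differ from those of $\Delta$ by $O(q^{-2})$. The same holds for each of the separations in a group of $n$ particles. Gronwall's inequality, applied until $\bm Y$ or $\Delta$ leaves a large ball, gives the convergence used in Section \ref{sub:high}.

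The noise amplitude in Eq.~(\ref{aff}) is $O(R)$. So for any $f$ with $|\nabla^jf|\leq CR^{\beta-j}$, $j=0,1,2$, we obtain
\begin{equation}
\mathcal L_2\big(q^{-\eta}f\big)=q^{2-\eta}\big[\mathcal Af+O(q^{-2}R^{\beta+1})\big],
\label{exp}
\end{equation}
where $\mathcal A$ is the generator of $\mathcal E_\tau$. Note that $q^{-2}R\leq|\bm\rho|+q^{-2}$.

The function (\ref{f}) satisfies these derivative bounds. The ratio $R(N\bm Y+\bm G)/R(\bm Y)$ and its inverse are both at most
\begin{equation*}
C(1+|\bm G|)\big(1+\|N\|+\|N^{-1}\|\big).
\end{equation*}
This quantity and $e^{\pm\Delta}$ have moments of all orders, bounded on $0\leq\tau\leq T$. Differentiation under the average then gives $|\nabla^jf|\leq CR^{\beta-j}$, and the same ratio bound gives $f\geq cR^\beta$. Finally, $\mathcal Af=\mathcal E_TR^\beta-R^\beta$. Equation (\ref{exp}) thus becomes Eq.~(\ref{key}).

\section{Local bound for the pair correlation function}
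\label{app:b}

Rescale both heights by $q$ and divide $\mathcal L_2$ by $q^2$. In the four variables $(q_1,q_2,\bm\xi)$ the operator has divergence form. Its quadratic form is $\Gamma(\bm p)+q^{-4}(p_1^2+p_2^2)$, where $2\Gamma$ is the mean square of
\begin{equation*}
\bm p_\xi\cdot\big[q_2\bm u(\bm\xi)-q_1\bm u(0)\big]
-\tfrac12p_1q_1^2\,b(0)-\tfrac12p_2q_2^2\,b(\bm\xi).
\end{equation*}

If $\bm\xi\neq0$, the form $\Gamma$ is positive definite. Indeed, a nontrivial linear combination of $\bm u$ and $b$ at two distinct points acts on the potential with a nonzero analytic Fourier symbol. Since the potential has a spectral density, the combination has positive variance.

Let now $\bm\xi\to0$ with $q_1\neq q_2$. The variables
\begin{equation*}
q_2\bm u(\bm\xi)-q_1\bm u(0),\qquad b(0),\qquad\frac{b(\bm\xi)-b(0)}{|\bm\xi|}
\end{equation*}
tend to $(q_2-q_1)\bm u$, $b$ and a component of $\nabla b$. By Eq.~(\ref{cov}) these have a nondegenerate covariance, because $K>1$. Hence, in a small neighborhood $O$ of any point with $\bm\rho\neq0$,
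\begin{equation}
\Gamma(\bm p)\geq c\big[\bm p_\xi^2+\bm\xi^2(p_1^2+p_2^2)\big].
\label{gru}
\end{equation}
With the molecular term included, the operator is elliptic in $O$. So $F_2$ is smooth there, and it remains to obtain a bound that is uniform in $q$.

Let $g$ be supported in $O$, and take its Fourier transform in $(q_1,q_2)$, with wave vector $\bm\omega$. The ground-state energy of the two-dimensional oscillator gives
\begin{equation*}
\int\big(|\nabla_\xi g|^2+\bm\omega^2\bm\xi^2|g|^2\big)d^2\xi\geq2|\bm\omega|\int|g|^2d^2\xi .
\end{equation*}
By Eq.~(\ref{gru}), the form $\Gamma$ therefore controls half a derivative of $g$ in every direction. The embedding $H^{1/2}(\mathbb R^4)\subset L^{8/3}$ yields
\begin{equation}
\|g\|_{8/3}^2\leq C\int\big[\Gamma(\nabla g)+g^2\big],
\label{sob}
\end{equation}
with $C$ independent of $q$.

Multiply the equation for $F_2$ by $\chi^2F_2^{j-1}$, where $\chi$ is a cutoff and $j\geq2$, and integrate by parts. The coefficients are bounded uniformly in $q\geq1$, so Eq.~(\ref{sob}) gives
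\begin{equation*}
\|\chi F_2^{j/2}\|_{8/3}^2\leq Cj^2\int\big(\chi^2+|\nabla\chi|^2\big)F_2^{\,j}.
\end{equation*}
Moser's iteration $j\to4j/3$ on shrinking neighborhoods \cite{GT}, followed by the usual interpolation from $L^2$ to $L^1$, gives
\begin{equation*}
\sup_{O'}F_2\leq C\int_OF_2
\end{equation*}
for a smaller neighborhood $O'$, with $C$ independent of $q$. Covering a compact set by finitely many such neighborhoods completes the proof of Eq.~(\ref{far}).

For the function $\tilde F$ of Section \ref{sec:dec}, the rescaled equation has a source of size $O(q^{-5})$. The same iteration, applied to $\tilde F+q^{-5}$, adds $Cq^{-5}$ to the bound.

\end{document}
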